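\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ic}{\operatorname{ic}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Harmonic polynomial interpolation in space]{Harmonic polynomial interpolation and the Dirichlet problem in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh asked whether the Dirichlet problem can be solved by harmonic polynomials that interpolate the data at suitable boundary points. We answer the three-dimensional version of this question affirmatively for all ellipsoids, and for all smooth domains that are sufficiently $C^2$-close to an ellipsoid. These domains have $(n+1)^2$ boundary nodes for which the interpolating harmonic polynomials of degree $n$ converge locally uniformly to the solution, for arbitrary continuous data. The Lebesgue functions even tend to $1$ in the interior. We also obtain nodes on the sphere for which the Lagrange interpolants of every continuous function converge in the sense of distributions.
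\end{abstract}
\maketitle

\section{Introduction}
Collocation is the most elementary way to attack a boundary value problem. One takes a finite-dimensional space of exact solutions and matches the data at as many boundary points as there are unknowns. The outcome depends delicately on the points, and it is a basic question whether they can be placed so that the method converges for all continuous data.

For the Laplace equation in the plane, this question was raised by Walsh in 1929 \cite[p.~517]{Walsh29}. He showed that harmonic polynomials of degree $n$, interpolating at $2n+1$ suitable boundary points, converge to the solution of the Dirichlet problem for the disc \cite{Walsh29,Walsh32} and, much later, for the ellipse \cite{Walsh60}. A theory for more general curves was initiated by Curtiss \cite{Curtiss60,Curtiss62}.

We study Walsh's problem in $\R^3$. Let $\Omega\subset\R^3$ be a bounded domain and let $\cH_n$ be the space of harmonic polynomials of degree at most $n$, so that $\dim\cH_n=(n+1)^2$. A set $\Lambda_n\subset\partial\Omega$ of $(n+1)^2$ points is \emph{unisolvent} for $\cH_n$ if every $f\in C(\partial\Omega)$ agrees on $\Lambda_n$ with a unique $H_nf\in\cH_n$. Denote by $u_f$ the solution of the Dirichlet problem with data $f$. One seeks unisolvent sets such that
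\begin{equation*}
\tag{$\operatorname{W}$}
H_nf\to u_f\quad\text{locally uniformly in $\Omega$, for every } f\in C(\partial\Omega).
\end{equation*}
By the uniform boundedness principle, $(\operatorname{W})$ forces the \emph{Lebesgue functions}
$$
\lambda_n(z)=\sup\{|H_nf(z)|\,|\,f\in C(\partial\Omega),\ |f|\leq1\},\qquad z\in\Omega,
$$
to be locally uniformly bounded. Note that always $\lambda_n\geq1$.

As far as we know, such sets have not been shown to exist for any domain in $\R^3$, not even for the ball. The available results relax the problem in one of three ways. Fekete points satisfy $\lambda_n\leq(n+1)^2$ and therefore handle data that can be approximated fast enough. Tchakaloff's theorem \cite{Tchakaloff} gives positive formulas for the value at one prescribed interior point, but their nodes depend on that point; see \cite{S-B} for planar formulas of Gaussian type. Finally, one may use more nodes than unknowns and give up interpolation. On the sphere this leads to Sloan's hyperinterpolation \cite{Sloan} and to Marcinkiewicz-Zygmund families, for which any fixed proportion of additional nodes suffices \cite{M-O}. We refer to \cite{Marzo,W-S} for the difficulties of interpolation on the sphere with the exact number of nodes, and to \cite{Xu} for explicit unisolvent sets.

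Our approach is to let only a part of the nodes determine the interpolant in the interior. In Section \ref{sect-cubature}, we construct an almost exact positive cubature formula on the sphere whose nodes form an interpolating set for polynomials of a strictly \emph{lower} degree; see Theorem \ref{cubature}. The gap between the two degrees makes it possible to insert the Poisson kernel into the formula, for all interior points at once. The remaining nodes merely ensure unisolvence, and their influence is cancelled by the accuracy of the cubature. This is carried out in Section \ref{sect-weak} for general spaces of almost band-limited functions. Section \ref{sect-harmonic} shows that boundary values of harmonic polynomials form such spaces, and Section \ref{sect-dirichlet} contains the application to the Dirichlet problem. The main result reads as follows.

\begin{theorem}\label{intro-1}
Let $\Omega\subset\R^3$ be a bounded convex domain with $C^\infty$ boundary. Suppose that some affine image of $\Omega$ has all its principal radii of curvature in $[1,1+10^{-5}]$. Then, there are sets $\Lambda_n\subset\partial\Omega$, unisolvent for $\cH_n$, with the following properties:
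\begin{itemize}
\item[$(i)$] $H_nf\to u_f$ locally uniformly in $\Omega$ for every $f\in C(\partial\Omega)$.
\item[$(ii)$] $\lambda_n=1+O(1/n)$ uniformly on compact subsets of $\Omega$.
\end{itemize}
\end{theorem}

The hypothesis holds for every ellipsoid, however eccentric, so we obtain the spatial analogues of both of Walsh's theorems. It also holds for all smooth domains in a $C^2$-neighbourhood of each ellipsoid, where no separation of variables is available. We have not optimized the constants. We do not settle the problem for arbitrary domains in $\R^3$, for which we only have the weaker estimate of Remark \ref{general}, nor in higher dimensions.

For the unit sphere $\Sp\subset\R^3$, we prove the following statement about Lagrange interpolation.

\begin{theorem}\label{intro-2}
There are sets $\Lambda_n\subset\Sp$ of $(n+1)^2$ points, unisolvent for the spherical polynomials of degree at most $n$, such that the interpolation polynomials $I_nf$ satisfy
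$$
\lim_{n\to\infty}\int_{\Sp}(I_nf)\,g\,d\sigma=\int_{\Sp}fg\,d\sigma,\qquad f\in C(\Sp),\ g\in C^\infty(\Sp),
$$
where $\sigma$ is the normalized area measure.
\end{theorem}

Theorem \ref{intro-2} may be viewed as a weak form, valid on the sphere, of the mean convergence theorem of Erd\H{o}s and Tur\'an \cite{E-T}.

\section{Spherical polynomials}\label{sect-prelim}
We fix some notation and collect the facts on Legendre functions that will be needed.

\subsection{Notation}
Functions are complex-valued and $\|\cdot\|$ stands for the supremum norm on $\Sp$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-k})$ for every $k$. We use spherical coordinates $(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$ and denote by $\Delta$ the Laplace-Beltrami operator on $\Sp$.

For real $t\geq0$, let $\cP_t$ consist of the restrictions to $\Sp$ of the polynomials of degree at most $t$. Let $P_l$ be the Legendre polynomial of degree $l$. The projection onto the spherical harmonics of degree $l$ is
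\begin{equation}\label{projection}
\Pi_lf(x)=(2l+1)\int_{\Sp}f(y)P_l(x\cdot y)\,d\sigma(y).
\end{equation}
Recall that $\Delta\Pi_l=-l(l+1)\Pi_l$, that $\|\Pi_lf\|\leq(2l+1)\|f\|_{L^1}$, and that $\|p\|\leq(n+1)\|p\|_{L^2}$ for $p\in\cP_n$.

Given a finite set $Z\subset\Sp$ and a finite-dimensional subspace $X\subset C(\Sp)$, the \emph{interpolation constant} $\ic(Z,X)$ is the least $K\leq\infty$ such that every function $a$ on $Z$ with $|a|\leq1$ is the restriction of some $f\in X$ with $\|f\|\leq K$.

\subsection{Legendre functions}
Let $\cos\theta_j$, $0<\theta_1<\dots<\theta_s<\pi$, be the zeros of $P_s$. Gauss quadrature provides weights $w_j>0$ with $\sum_jw_j=1$ such that $\frac12\int_{-1}^1q=\sum_jw_jq(\cos\theta_j)$ for all polynomials $q$ of degree less than $2s$. Bruns' inequalities \cite[Theorem 6.21.2]{Szego} state that $(j-\frac12)\pi<(s+\frac12)\theta_j<j\pi$. They give
\begin{equation}\label{bruns}
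2s\sin\theta_j\geq\min(j,s+1-j),\qquad |i-j|\leq s|\theta_i-\theta_j|\leq2\pi|i-j|.
\end{equation}
The function $v=(\sin\theta)^{1/2}P_s(\cos\theta)$ solves $v''+((s+\frac12)^2+(2\sin\theta)^{-2})v=0$. Hence, by Sturm's comparison theorem, for each fixed $k\in\Z$,
\begin{equation}\label{spacing}
s(\theta_{j+k}-\theta_j)\to k\pi\qquad\text{as } s\sin\theta_j\to\infty.
\end{equation}

The next lemma limits the decay of an associated Legendre function near a pole. It is proved by the classical method of Sonin, cf.\ \cite[Section 7.31]{Szego}.

\begin{lemma}\label{legendre}
Let $1\leq m\leq l$ and $u(\theta)=(\sin\theta)^mP_l^{(m)}(\cos\theta)$. If $0<\theta<\pi$ and $(l+1)\sin\theta\leq m$, then
$$
\max_{[0,\pi]}|u|\leq2(l+1)\left(\frac{m}{l\sin\theta}\right)^m|u(\theta)|.
$$
\end{lemma}
\begin{proof}
By symmetry, we may work on $(0,\pi/2]$. A dot will denote the derivative $\sin\theta\,d/d\theta$. Then $\ddot u+Qu=0$, where $Q=l(l+1)\sin^2\theta-m^2$. The function $Q$ increases and vanishes at a point $\theta^*$ with $m/(l+1)\leq\sin\theta^*\leq m/l$.

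Both $u$ and $\dot u$ are positive near $0$. Since $Q\leq0$ on $(0,\theta^*]$, they remain positive on this interval. Thus all zeros of $P_l^{(m)}$, which belong to $(-1,1)$, lie to the left of $\cos\theta^*$, and $P_l^{(m)}$ is non-decreasing on $[\cos\theta^*,1]$. Consequently, $0<\dot u(\theta^*)\leq mu(\theta^*)$ and
$$
u(\theta^*)\leq(\sin\theta^*/\sin\theta)^mu(\theta),\qquad 0<\theta\leq\theta^*.
$$
On $[\theta^*,\pi/2]$, the function $W=u^2+\dot u^2/(1+Q)$ satisfies $\dot W\leq2u\dot u/(1+Q)\leq W$. It follows that, on this interval,
$$
u^2\leq W\leq\cot(\theta^*/2)W(\theta^*)\leq\frac{2(l+1)}{m}(1+m^2)u(\theta^*)^2\leq4(l+1)^2u(\theta^*)^2.
$$
Hence $\max|u|\leq2(l+1)u(\theta^*)$, which yields the assertion.
\end{proof}

\section{A cubature formula}\label{sect-cubature}
This section contains the main construction. Throughout the rest of the article, we set $\kappa=49/50$.

\begin{theorem}\label{cubature}
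For every sufficiently large even integer $t$, there is a probability measure $\nu_t$ with finite support $Z_t\subset\Sp$ such that:
\begin{itemize}
\item[$(a)$] $\left|\int p\,d\nu_t-\int p\,d\sigma\right|\leq t^{-142}\|p\|$ for all $p\in\cP_{t-1}$.
\item[$(b)$] $\ic(Z_t,\cP_{\kappa t})\leq t^{139}$.
\end{itemize}
\end{theorem}

What matters is that $\kappa<1$ and that the product of the two bounds is $t^{-3}$. The set $Z_t$ will be a reduced Gaussian grid with additional points near the poles. Grids of this kind come from numerical weather prediction \cite{H-S,C-N}. The additional points are needed for $(a)$ and they damage $(b)$, but it turns out that the gain exceeds the loss.

Let $t=2s$, $L=270\log t$ and $r_j=t\sin\theta_j$. By \eqref{bruns}, $r_j\geq1$. We define $M_j$ as the least odd integer $M$ such that
\begin{equation}\label{def-M}
M\geq\frac53r_j\qquad\text{and}\qquad M\log\frac{25M}{24r_j}\geq L.
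\end{equation}
The \emph{$j$-th ring} consists of the $M_j$ points with $\theta=\theta_j$ and $\phi\in(2\pi/M_j)\Z$. Let $Z_t$ be the union of the $s$ rings, and let $\nu_t$ give mass $w_j/M_j$ to each point of the $j$-th ring. A function on this ring is the restriction of a unique trigonometric polynomial in $\phi$ of degree at most $(M_j-1)/2$. The normalized $L^2$-norm of this polynomial equals the quadratic mean of the function over the ring.

We call the $j$-th ring \emph{regular} if $M_j-2<\frac53r_j$, and \emph{polar} otherwise. For a regular ring we have $M_j\leq4r_j$, so \eqref{def-M} gives
\begin{equation}\label{regular}
r_j\geq L/6.
\end{equation}
For a polar ring, the minimality of $M_j$ shows that $M_j'=M_j-2$ satisfies
\begin{equation}\label{polar}
M_j'\log\frac{25M_j'}{24r_j}<L,\qquad\text{whence}\qquad r_j\leq M_j'\leq2L.
\end{equation}

We treat the two kinds of rings separately. Below, $t$ is assumed to be large and all implied constants are absolute.

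\begin{lemma}\label{lemma-regular}
Every function $a$ on the union of the regular rings with $|a|\leq1$ is the restriction of some $p\in\cP_{\kappa t}$ with $\|p\|=O(t^{1/2})$.
\end{lemma}
\begin{proof}
Let $J$ be the set of indices of the regular rings. For a function $a$ on these rings, let $T_j$ be its trigonometric interpolant on the $j$-th ring, and put $\|a\|_*=\max_{j\in J}\|T_j\|_{L^2}$. We shall construct a linear map $a\mapsto p_a\in\cP_{\kappa t}$ such that
\begin{equation}\label{almost}
\|p_a-a\|_*=o(1)\|a\|_*,\qquad\|p_a\|=O(t^{1/2})\|a\|_*.
\end{equation}
The lemma then follows by a Neumann series. Assume that $\|a\|_*\leq1$.

Multiplying $(\sin v)/v$ by a Schwartz function with small spectrum, we obtain a Schwartz function $\psi$ on $\R$ with spectrum in $[-1.01,1.01]$ such that $\psi(0)=1$ and $\psi(k\pi)=0$ for $k\in\Z\setminus\{0\}$. Pick $\chi\in C_c^\infty(-1,1)$ with $|\chi|\leq\chi(0)=1$ and define
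$$
F=\sum_{j\in J}F_j,\qquad F_j(\theta,\phi)=\psi(s(\theta-\theta_j))\,\chi\left(\frac{s(\theta-\theta_j)}{\sqrt{r_j}}\right)T_j(\phi).
$$
On the support of $F_j$ we have $|t\sin\theta-r_j|\leq2\sqrt{r_j}$. In view of \eqref{regular}, this support avoids the poles, so $F$ is smooth. Since $|T_j|\leq\sqrt{M_j}$, \eqref{bruns} gives $\|F\|=O(t^{1/2})$.

We first show that $\|F-a\|_*=o(1)$. On the $i$-th ring, $i\in J$, we have $F_i=a$. If $F_j$ does not vanish there, then $M_j/M_i=1+o(1)$, and thus $\deg T_j<M_i$. Each residue class modulo $M_i$ then contains at most two frequencies of $T_j$, so the quadratic mean of $T_j$ over the $i$-th ring is at most $\sqrt2$. Therefore,
$$
\|F-a\|_*\leq\sqrt2\max_{i\in J}\sum_{j\neq i}|\psi(s(\theta_i-\theta_j))|.
$$
By \eqref{bruns}, the terms of this sum are $O(|i-j|^{-2})$. By \eqref{spacing} and \eqref{regular}, they tend to $0$ for each fixed value of $j-i$, uniformly in $i\in J$. This proves the claim.

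Next, we estimate the high frequencies of $F_j$. Write $r=r_j$ and $v=s(\theta-\theta_j)/\sqrt r$. The function $F_j$ is a superposition, of total mass $O(r)$, of the functions
$$
G=e^{i\xi s(\theta-\theta_j)+im\phi}\chi(v),\qquad|\xi|\leq1.01,\quad|m|\leq\tfrac56r+\tfrac12.
$$
Set $\mu=\xi^2s^2+m^2/\sin^2\theta_j$. As $0.505^2+(5/6)^2<0.95$, we have $\mu\leq0.95\,t^2$. Since $\kappa^2=0.9604$, we get
\begin{equation}\label{gap}
l(l+1)-\mu\geq l^2/100,\qquad l>\kappa t.
\end{equation}
Conjugated by the exponential factor in $G$, the operator $\Delta+\mu$ acts on functions of $v$ as
$$
\frac{s^2}{r}\partial_v^2+\frac{2i\xi s^2+s\cot\theta}{\sqrt r}\,\partial_v+i\xi s\cot\theta+\frac{m^2}{\sin^2\theta_j}\left(1-\frac{\sin^2\theta_j}{\sin^2\theta}\right).
$$
For $|v|\leq1$ we have $\cot\theta=O(t/r)$ and $\sin\theta/\sin\theta_j-1=O(r^{-1/2})$, and the same bounds hold for each of their $v$-derivatives. All coefficients of the operator, and each of their derivatives, are thus $O(t^2r^{-1/2})$. The support of $G$ has area $O(r^{3/2}t^{-2})$. Hence,
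$$
\|(\Delta+\mu)^9G\|_{L^1}=O(t^{18}r^{-9/2}\cdot r^{3/2}t^{-2})=O(t^{16}r^{-3}),
$$
and \eqref{gap} yields
$$
\sum_{l>\kappa t}\|\Pi_lG\|\leq\sum_{l>\kappa t}(2l+1)\left(\frac{100}{l^2}\right)^9\|(\Delta+\mu)^9G\|_{L^1}=O(r^{-3}).
$$
Finally, let $p_a=\sum_{l\leq\kappa t}\Pi_lF$. Then $\|p_a-F\|=O(\sum_{j\in J}r_j^{-2})=O(1/L)$ by \eqref{bruns} and \eqref{regular}. This establishes \eqref{almost}.
\end{proof}

\begin{lemma}\label{lemma-polar}
Every function $a$ on $Z_t$ that vanishes on the regular rings and satisfies $|a|\leq1$ is the restriction of some $p\in\cP_{\kappa t}$ with $\|p\|\leq t^3e^{L/2}$.
\end{lemma}
\begin{proof}
Let the $j$-th ring be polar and let $|m|\leq(M_j-1)/2$. We claim that there is $q_{j,m}\in\cP_{12t/25}$ such that
\begin{equation}\label{mode}
q_{j,m}(\theta_j,\phi)=e^{im\phi},\qquad\|q_{j,m}\|=O(tL^{1/2}e^{L/2}).
\end{equation}
The case $m=0$ is trivial and, by conjugation, we may assume that $m\geq1$. Set
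$$
l=\min(\lfloor m/\sin\theta_j\rfloor-1,\ \lfloor12t/25\rfloor).
$$
Then $(l+1)\sin\theta_j\leq m$, and \eqref{polar} shows that $m\leq l$. With $u$ as in Lemma \ref{legendre}, take $q_{j,m}=u(\theta)e^{im\phi}/u(\theta_j)$. This is a spherical harmonic of degree $l$, and $\|q_{j,m}\|\leq2(l+1)A$ with $A=(m/(l\sin\theta_j))^m$. If $l$ equals the first entry of the minimum, then $A\leq(1+2/l)^m\leq e^2$. Otherwise, $l+1>12t/25$. Using $2m\leq M_j'+1$ and \eqref{polar}, we then obtain
$$
A\leq\left(1+\frac1l\right)^m\left(\frac{25m}{12r_j}\right)^m\leq e\left(\frac{25(M_j'+1)}{24r_j}\right)^{(M_j'+1)/2}=O(L^{1/2}e^{L/2}).
$$
This proves \eqref{mode}.

Let $g_j\in\cP_{s-1}$ be the polynomial in $\cos\theta$ that equals $1$ on the $j$-th ring and $0$ on all other rings. Gauss quadrature gives $\|g_j\|_{L^2}^2=w_j\leq1$, whence $\|g_j\|\leq s$. The products $g_jq_{j,m}$ belong to $\cP_{\kappa t}$ because $\frac12+\frac{12}{25}=\kappa$. By \eqref{bruns} and \eqref{polar}, there are $O(L^2)$ of them. Discrete Fourier expansion on each polar ring represents $a$ as a linear combination of these products with coefficients of modulus at most $1$. The norm of this combination is $O(t^2L^{5/2}e^{L/2})$.
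\end{proof}

\begin{proof}[Proof of Theorem \ref{cubature}]
$(a)$ Let $p\in\cP_{t-1}$ with $\|p\|\leq1$, and let $c_{j,m}$, $|m|<t$, be the Fourier coefficients of $\phi\mapsto p(\theta_j,\phi)$. The mean of $p(\theta,\cdot)$ is a polynomial in $\cos\theta$ of degree less than $2s$, so $\int p\,d\sigma=\sum_jw_jc_{j,0}$. Hence,
\begin{equation}\label{aliasing}
\int p\,d\nu_t-\int p\,d\sigma=\sum_{j=1}^sw_j\sum_{k\neq0}c_{j,kM_j}.
\end{equation}
A point $\zeta\in\C^3$ with $\zeta_1^2+\zeta_2^2+\zeta_3^2=1$ can be written as $e_1\cos(i\rho)+e_2\sin(i\rho)$, where $e_1,e_2\in\R^3$ are orthonormal and $\sinh\rho=|\operatorname{Im}\zeta|$. Along the great circle through $e_1$ and $e_2$, $p$ is a trigonometric polynomial of degree less than $t$. Thus $|p(\zeta)|\leq e^{t\rho}\leq e^{t|\operatorname{Im}\zeta|}$. In particular, $|p(\theta_j,\phi\pm iy)|\leq e^{r_j\sinh y}$ for $y\geq0$, and therefore $|c_{j,m}|\leq e^{r_j\sinh y-|m|y}$.

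We choose $y$ with $\cosh y=M_j/r_j\geq5/3$, so that $y\geq\log3$. In this range,
$$
y-\tanh y\geq\frac8{15}\log\left(\frac{25}{24}\cosh y\right).
$$
Indeed, at $y=\log3$ the two sides equal $0.298\ldots$ and $0.294\ldots$, while their derivatives are $\tanh^2y$ and $\frac8{15}\tanh y$, and $\tanh y\geq\frac45$. By \eqref{def-M}, we conclude that
$$
|c_{j,m}|\leq e^{-M_j(y-\tanh y)}\leq e^{-8L/15}=t^{-144},\qquad|m|\geq M_j.
$$
The modulus of \eqref{aliasing} is thus at most $2t^{-143}\leq t^{-142}$.

$(b)$ We interpolate on the regular rings by Lemma \ref{lemma-regular}, and then correct the values on the polar rings by Lemma \ref{lemma-polar}. Since $e^{L/2}=t^{135}$, this gives $\ic(Z_t,\cP_{\kappa t})=O(t^{138.5})$.
\end{proof}

\section{Weak convergence of interpolation}\label{sect-weak}
We now complete the sets $Z_t$ to unisolvent sets. Let $(X_n)_{n\in\N}$ be a sequence of subspaces of $C(\Sp)$ with $\dim X_n=O(n^2)$. For $\alpha,\beta>0$, we consider the following two conditions:
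\begin{itemize}
\item[$(\operatorname{L}_\alpha)$] $\sup\{\dist(p,X_n)\,|\,p\in\cP_{\alpha n},\ \|p\|\leq1\}=O(n^{-\infty})$;
\item[$(\operatorname{U}_\beta)$] $\sup\{\dist(f,\cP_{\beta n})\,|\,f\in X_n,\ \|f\|\leq1\}=O(n^{-\infty})$.
\end{itemize}

\begin{theorem}\label{weak}
Suppose that $(X_n)_{n\in\N}$ satisfies $(\operatorname{L}_\alpha)$ and $(\operatorname{U}_\beta)$ with $\kappa\beta<\alpha$. Then, there are sets $\Lambda_n\subset\Sp$, unisolvent for $X_n$, and probability measures $\mu_n$ on $\Lambda_n$ converging weakly to $\sigma$, such that the interpolation operators $I_n:C(\Sp)\to X_n$ satisfy
\begin{equation}\label{weak-estimate}
\left|\int(I_nf)\,g\,d\sigma-\int fg\,d\mu_n\right|\leq\frac Cn\|f\|\,\|g\|_{C^{144}},\qquad f\in C(\Sp),\ g\in C^{144}(\Sp),
\end{equation}
for all $n\geq1$ and some $C>0$.
\end{theorem}
\begin{proof}
Every finite-dimensional space of functions has a unisolvent set, so we only need to consider large $n$. Fix $\delta>0$ with $\kappa(\beta+2\delta)<\alpha$, and pick an even integer $t$ with $(\beta+\delta)n+1\leq t\leq(\beta+2\delta)n$. Set $\mu_n=\nu_t$. Theorem \ref{cubature}$(a)$ implies that $\mu_n\to\sigma$ weakly.

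By Theorem \ref{cubature}$(b)$ and $(\operatorname{L}_\alpha)$, every function on $Z_t$ bounded by $1$ is matched up to an error $1/2$ by an element of $X_n$ of norm at most $t^{139}+1/2$. Iterating, we find that $\ic(Z_t,X_n)=O(n^{139})$. In particular, $V=\{f\in X_n\,|\,f_{|Z_t}=0\}$ has dimension $N=\dim X_n-|Z_t|$.

Take a basis $v_1,\dots,v_N$ of $V$ and a set $Z'=\{y_1,\dots,y_N\}\subset\Sp$ that maximizes $|\det(v_i(y_j))|$. Then $Z'$ is disjoint from $Z_t$ and unisolvent for $V$. By Cramer's rule, the associated Lagrange basis of $V$ is bounded by $1$, whence $\ic(Z',V)\leq N$. We put $\Lambda_n=Z_t\cup Z'$. Interpolating first on $Z_t$, and then correcting on $Z'$ by an element of $V$, we see that $\Lambda_n$ is unisolvent for $X_n$ and that
\begin{equation}\label{lebesgue}
\|I_nf\|=O(n^{141})\|f\|.
\end{equation}

Now let $h=I_nf$ and $\|g\|_{C^{144}}\leq1$. By $(\operatorname{U}_\beta)$, there is $p\in\cP_{\beta n}$ with $\|h-p\|=O(n^{-142})\|h\|$. Since $\|\Pi_lg\|\leq(2l+1)l^{-144}\|\Delta^{72}g\|$ for $l\geq1$, there is $q\in\cP_{\delta n}$ with $\|g-q\|=O(n^{-142})$. The product $pq$ belongs to $\cP_{t-1}$. Hence, Theorem \ref{cubature}$(a)$ gives
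$$
\left|\int hg\,d\sigma-\int hg\,d\mu_n\right|=O(n^{-142})\|h\|.
$$
As $h=f$ on the support of $\mu_n$, the estimate \eqref{weak-estimate} follows from \eqref{lebesgue}.
\end{proof}

Theorem \ref{intro-2} is obtained by taking $X_n=\cP_n$ and $\alpha=\beta=1$.

\section{Boundary values of harmonic polynomials}\label{sect-harmonic}
Here we verify the hypotheses of Theorem \ref{weak} for the domains of Theorem \ref{intro-1}. Set $\eps=10^{-5}$. We pass to affine coordinates in which the principal radii of curvature of $\partial\Omega$ lie in $[1,1+\eps]$. The Laplacian becomes a homogeneous elliptic operator with constant coefficients, and in this section the word harmonic refers to that operator. Its Newtonian kernel $E$ is even and homogeneous of degree $-1$.

Let $\Phi:\Sp\to\partial\Omega$ be the inverse of the Gauss map. Its differential at $x$ is a symmetric operator on $x^\perp$ with eigenvalues in $[1,1+\eps]$. Blaschke's rolling theorem \cite[Section 3.2]{Schneider} gives
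\begin{equation}\label{rolling}
B(\Phi(x)-x,1)\subset\Omega\subset B(\Phi(x)-(1+\eps)x,1+\eps),\qquad x\in\Sp.
\end{equation}

\begin{theorem}\label{band}
The spaces $X_n=\{h\circ\Phi\,|\,h\in\cH_n\}$ satisfy $(\operatorname{L}_\alpha)$ and $(\operatorname{U}_\beta)$ with $\alpha=0.985$ and $\beta=1.001$.
\end{theorem}

For an ellipsoid we may take $\Phi$ to be the identity. Then $X_n=\cP_n$ by a dimension count, and there is nothing to prove. The general case rests on three lemmas.

The first one uses Lundin's formula for the extremal function of the real ball \cite{Lundin}. If a polynomial $P$ of degree at most $n$ is bounded by $1$ on the unit ball of $\R^3$, then
\begin{equation}\label{lundin}
|P(\zeta)|\leq e^{nV(\zeta)},\qquad\zeta\in\C^3,
\end{equation}
where $V\geq0$ is determined by $\cosh2V(\zeta)=|\zeta|^2+|\zeta_1^2+\zeta_2^2+\zeta_3^2-1|$.

\begin{lemma}\label{composition}
Let $K\subset\R^3$ be compact, let $\mathscr F$ be a bounded subset of $C^\infty(\Sp;\R^3)$, and let $a,b,C_0\geq0$. Suppose that for each $\Psi\in\mathscr F$, each unit speed great circle $x(\cdot)$ and each $\tau\in\R$, there is a closed ball $\overline B(c,1)\subset K$ containing $\gamma(\tau)$, where $\gamma=\Psi\circ x$, such that at $\tau$
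$$
|\gamma'|\leq a,\qquad(w\cdot\gamma')^2\leq bD,\qquad w\cdot\gamma''+|\gamma'|^2\geq-b-C_0\sqrt D,
$$
with $w=\gamma(\tau)-c$ and $D=1-|w|^2$. Let $\beta>\sqrt{a^2+b}$. Then,
$$
\sum_{j\geq\beta n}\|\Pi_j(P\circ\Psi)\|=O(n^{-\infty})
$$
uniformly for $\Psi\in\mathscr F$ and polynomials $P$ of degree at most $n$ with $|P|\leq1$ on $K$.
\end{lemma}
\begin{proof}
Fix $k\geq5$ and extend $\gamma$ by $\widetilde\gamma(\tau+iy)=\sum_{m=0}^k\gamma^{(m)}(\tau)(iy)^m/m!$, so that $\overline\partial\widetilde\gamma=O(|y|^k)$. Write $\widetilde\gamma(\tau+iy)-c=\xi+i\eta$ with $\xi,\eta\in\R^3$. Then $\eta=y\gamma'+O(|y|^3)$ and
\begin{align*}
A&:=1-|\xi|^2+|\eta|^2=D+y^2(w\cdot\gamma''+|\gamma'|^2)+O(y^4),\\
B&:=\xi\cdot\eta=y\,w\cdot\gamma'+O(|y|^3).
\end{align*}
In this notation, the formula for $V$ reads
$$
2\sinh^2V(\xi+i\eta)=2|\eta|^2+\sqrt{A^2+4B^2}-A.
$$
Choose $b<b_1<b_2$ with $a^2+b_2<\beta^2$. We have $C_0y^2\sqrt D\leq(1-b_1/b_2)D+O(y^4)$. For small $|y|$, the hypotheses therefore give
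$$
A+b_2y^2\geq\frac{b_1}{b_2}D+\frac{b_2-b}{2}y^2,\qquad B^2\leq y^2(b_1D+O(y^4)).
$$
Hence $B^2\leq b_2y^2(A+b_2y^2)$, and so $\sqrt{A^2+4B^2}\leq A+2b_2y^2$. It follows that there are $\beta_1<\beta$ and $y_0>0$, independent of $\gamma$ and $\tau$, such that $V(\xi+i\eta)\leq\beta_1|y|$ for $|y|\leq y_0$.

By Markov's inequality, $\nabla P=O(n^2)$ on $\overline B(c,1)$. Applying \eqref{lundin} on this ball to $P$ and its derivatives, we see that $g=P\circ\widetilde\gamma$ satisfies
$$
|g|\leq e^{\beta_1n|y|},\qquad\overline\partial g=O(n^2|y|^ke^{\beta_1n|y|}),\qquad|y|\leq y_0.
$$
Let $|m|\geq\beta n$ and $\delta=1-\beta_1/\beta$. We compute the $m$-th Fourier coefficient of $P\circ\gamma$ by Stokes' theorem, moving the path of integration to the line $y=-y_0\operatorname{sgn}m$. This coefficient is
$$
O\left(e^{-\delta|m|y_0}+n^2\int_0^{y_0}y^ke^{-\delta|m|y}\,dy\right)=O(|m|^{1-k}).
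$$

Now fix $x\in\Sp$ and average $P\circ\gamma$ over all great circles starting at $x$. The result is an even function $F(\tau)=\sum_{m\geq0}c_m\cos m\tau$ with $c_m=O(m^{1-k})$ for $m\geq\beta n$. By \eqref{projection},
$$
\Pi_j(P\circ\Psi)(x)=\frac{2j+1}{2}\int_0^\pi F(\tau)P_j(\cos\tau)\sin\tau\,d\tau.
$$
The terms with $m<j$ do not contribute, as $\cos m\tau$ is a polynomial of degree $m$ in $\cos\tau$. Thus $\|\Pi_j(P\circ\Psi)\|=O(j^{3-k})$ for $j\geq\beta n$. Since $k$ was arbitrary, the lemma follows.
\end{proof}

The second lemma is a form of a theorem of Ferrers \cite{Ferrers}. We include the short proof.

\begin{lemma}\label{ferrers}
Let $Y$ be a homogeneous polynomial of degree $l$. On the open unit ball, $w\mapsto\int_{\Sp}E(w-x)Y(x)\,d\sigma(x)$ is a harmonic polynomial of degree at most $l+2$.
\end{lemma}
\begin{proof}
Harmonicity is clear. For $\omega\in\Sp$, let $\rho_\pm$ be the roots of $\rho^2+2\rho\,w\cdot\omega+|w|^2-1$. Using polar coordinates centred at $w$ and the evenness of $E$, we get
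$$
U(w):=\int_{|y|<1}E(w-y)Y(y)\,dy=2\pi\int_{\Sp}E(\omega)\sum_\pm\int_0^{\rho_\pm}Y(w+\rho\omega)\rho\,d\rho\,d\sigma(\omega).
$$
Since $\rho_+^k+\rho_-^k$ is a polynomial in $w$ of degree at most $k$, the function $U$ is a polynomial of degree at most $l+2$. The corresponding integral over $|y|<R$ equals $R^{l+2}U(w/R)$, and it remains to differentiate at $R=1$.
\end{proof}

Next, consider the operator
$$
S\varphi(y)=\int_{\Sp}E(\Phi(y)-\Phi(x))\varphi(x)\,d\sigma(x),\qquad y\in\Sp.
$$
Up to a diffeomorphism and a smooth positive factor, this is the single layer operator of a smooth closed surface in $\R^3$. It is therefore bounded on $C(\Sp)$, and it is an elliptic pseudo-differential operator of order $-1$ that is bijective on $C^\infty(\Sp)$ \cite[Chapter 7, Section 11]{Taylor}.

\begin{lemma}\label{density}
For every $p\in\cP_{0.985n}$ with $\|p\|\leq1$, there is $\varphi\in\cP_{0.988n}$ such that $\|\varphi\|_{L^2}=O(n)$ and $\|S\varphi-p\|=O(n^{-\infty})$, uniformly in $p$.
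\end{lemma}
\begin{proof}
The inverse $T=S^{-1}$ is a pseudo-differential operator of order $1$. Its $k$-fold commutator $T_k=[\Delta,[\dots,[\Delta,T]]]$ has order $k+1$, and
$$
\Pi_lT_k\Pi_j=(j(j+1)-l(l+1))^k\,\Pi_lT\Pi_j.
$$
For $j\leq0.985n$ and $l>0.988n$, the norm of $\Pi_lT\Pi_j$ on $L^2$ is therefore $O(n^{k+1}l^{-2k})$, for every $k$. Hence $\varphi=\sum_{l\leq0.988n}\Pi_lTp$ satisfies $\|\varphi-Tp\|=O(n^{-\infty})$ and $\|\varphi\|_{L^2}\leq\|Tp\|_{L^2}=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}]
We begin with $(\operatorname{U}_\beta)$. We apply Lemma \ref{composition} to $K=\overline\Omega$ and $\mathscr F=\{\Phi\}$, using the inner balls in \eqref{rolling}. Then $w=x$, $D=0$ and $1\leq|\gamma'|\leq1+\eps$. Differentiating the identity $x\cdot\gamma'=0$, we get $w\cdot\gamma''=-x'\cdot\gamma'\geq-|\gamma'|^2$. The hypotheses thus hold with $a=1+\eps$ and $b=C_0=0$. Together with the maximum principle, this proves $(\operatorname{U}_\beta)$.

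We turn to $(\operatorname{L}_\alpha)$. Let $R=1+2\eps$ and define
$$
\Psi_z(x)=x+\frac{z-\Phi(x)}{R},\qquad z\in\Omega,\ x\in\Sp.
$$
We check the hypotheses of Lemma \ref{composition} for $\mathscr F=\{\Psi_z\,|\,z\in\Omega\}$, $K=\overline B(0,1)$ and $c=0$. Put $v=(z-\Phi(x))/R$, so that $w=x+v$. The second inclusion in \eqref{rolling} gives $-2x\cdot v\geq R|v|^2/(1+\eps)$. Consequently,
$$
D=-2x\cdot v-|v|^2\geq\frac{\eps}{1+\eps}|v|^2>0.
$$
The vector $\gamma'=x'-d\Phi(x')/R$ is orthogonal to $x$, and $|\gamma'|\leq2\eps$. Hence,
$$
(w\cdot\gamma')^2\leq4\eps^2|v|^2\leq5\eps D,\qquad w\cdot\gamma''=-x'\cdot\gamma'+v\cdot\gamma''\geq-2\eps-C_0\sqrt D,
$$
where $C_0$ only depends on $\Omega$. We may take $a=2\eps$ and $b=5\eps$, and then $\sqrt{a^2+b}<0.01$.

Let $p$ and $\varphi$ be as in Lemma \ref{density} and consider the potential
$$
u(z)=\int_{\Sp}E(z-\Phi(x))\varphi(x)\,d\sigma(x).
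$$
It is continuous on $\overline\Omega$, and $u\circ\Phi=S\varphi$. It therefore suffices to approximate $u$ by elements of $\cH_n$, uniformly on $\Omega$, with error $O(n^{-\infty})$.

For $|w|<1$, let $E_l(w,\cdot)=\Pi_l(E(w-\cdot))$. Then $E_l(w,x)$ is a spherical harmonic of degree $l$ in $x$. By \eqref{projection} and Lemma \ref{ferrers}, it is a harmonic polynomial of degree at most $l+2$ in $w$. Moreover, $E_l(w,x)=O(l+1)$, because the functions $E(w-\cdot)$ form a bounded subset of $L^1(\Sp)$. For each $z\in\Omega$, the set $\Psi_z(\Sp)$ is a compact subset of the open unit ball, so $\sum_lE_l(w,x)$ converges uniformly to $E(w-x)$ for $w\in\Psi_z(\Sp)$ and $x\in\Sp$. Since $E(z-\Phi(x))=E(\Psi_z(x)-x)/R$, we obtain
$$
u(z)=\sum_{l=0}^\infty h_l(z),\qquad h_l(z)=\frac1R\int_{\Sp}E_l(\Psi_z(x),x)\varphi(x)\,d\sigma(x),
$$
and $h_l\in\cH_{l+2}$.

Let $n$ be large and $l\geq n-1$. Applying Lemma \ref{composition} to the polynomials $E_l(\cdot,x)$ and expanding in the variable $y$, we find that
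$$
E_l(\Psi_z(y),x)=F_{l,z}(y,x)+O(l^{-\infty})
$$
uniformly in $x,y\in\Sp$ and $z\in\Omega$. Here $F_{l,z}$ is a finite sum of products $q(y)Y(x)$, with $q\in\cP_{0.01(l+2)}$ and $Y$ a spherical harmonic of degree $l$. As $0.01(l+2)+0.988n<l$, each integral $\int q\varphi Y\,d\sigma$ vanishes. Thus $\sup_\Omega|h_l|=O(l^{-\infty})\|\varphi\|_{L^1}=O(l^{-\infty})$, and $\sum_{l\leq n-2}h_l\in\cH_n$ is the required approximation.
\end{proof}

\section{The Dirichlet problem}\label{sect-dirichlet}
It remains to test the interpolants against the Poisson kernel.

\begin{proof}[Proof of Theorem \ref{intro-1}]
By the maximum principle, $h\mapsto h\circ\Phi$ is an isomorphism from $\cH_n$ onto the space $X_n$ of Theorem \ref{band}. Since $1.001\kappa<0.985$, Theorem \ref{weak} applies to these spaces. We take as nodes the images under $\Phi$ of the sets that it provides. They are unisolvent for $\cH_n$, and $(H_nf)\circ\Phi=I_n(f\circ\Phi)$.

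As $\partial\Omega$ is smooth, the Poisson kernel gives a non-negative function $k\in C^\infty(\Omega\times\Sp)$ such that
$$
u_f(z)=\int_{\Sp}f(\Phi(x))k(z,x)\,d\sigma(x),\qquad f\in C(\partial\Omega),\ z\in\Omega.
$$
This formula also recovers $H_nf$ from its boundary values. Let $K\subset\Omega$ be compact. The functions $k(z,\cdot)$, $z\in K$, are bounded in $C^{144}(\Sp)$. Hence, \eqref{weak-estimate} yields
\begin{equation}\label{final}
\left|H_nf(z)-\int_{\Sp}f(\Phi(x))k(z,x)\,d\mu_n(x)\right|\leq\frac{C_K}{n}\max_{\partial\Omega}|f|,\qquad z\in K.
\end{equation}
For fixed $f$, the integrands in \eqref{final} form a compact subset of $C(\Sp)$. Since $\mu_n\to\sigma$ weakly, the integrals converge to $u_f(z)$ uniformly on $K$. This proves $(i)$. Taking $f=1$ in \eqref{final}, we see that $\int k(z,\cdot)\,d\mu_n\leq1+C_K/n$. A second application of \eqref{final} now gives $1\leq\lambda_n\leq1+2C_K/n$ on $K$, which is $(ii)$.
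\end{proof}

\begin{remark}
Let $e_n(f)$ be the uniform distance on $\partial\Omega$ from $f$ to $\cH_n$. Theorem \ref{intro-1}$(ii)$ and the maximum principle imply that
$$
\max_K|H_nf-u_f|\leq(2+O(1/n))\,e_n(f)
$$
for every compact $K\subset\Omega$. In the interior, interpolation at our nodes therefore converges at least at the rate of best approximation on the boundary.
\end{remark}

\begin{remark}\label{general}
For an arbitrary bounded domain $\Omega\subset\R^3$, a standard averaging over determinants gives nodes with $\lambda_n=O(n)$ on compact subsets, and hence convergence whenever $e_n(f)=o(1/n)$.

To see this, let $\omega$ be the harmonic measure at a fixed point, let $N=(n+1)^2$, and let $v_1,\dots,v_N$ be a real orthonormal basis of $\cH_n$ in $L^2(\omega)$. By Harnack's inequality, $\sum_iv_i^2\leq M$ in $\Omega$, where $M$ is locally bounded and independent of $n$. Choose the nodes at random with density $\det(v_i(x_j))^2/N!$ with respect to $\omega^N$, and let $\ell_1,\dots,\ell_N$ be the associated Lagrange basis. By Cramer's rule, the expectation of $\sum_j\ell_j(z)^2$ is at most $\sum_iv_i(z)^2$. Fix a positive continuous function $\rho$ on $\Omega$ with $\int_\Omega\rho M\leq1$. Some choice of nodes then satisfies $\int_\Omega\rho\sum_j\ell_j^2\leq1$. For these nodes, the subharmonic functions $\sum_j\ell_j^2$ are locally bounded uniformly in $n$, whence $\lambda_n=\sum_j|\ell_j|=O(\sqrt N)$.

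We do not know whether $(\operatorname{W})$ can be achieved for every smooth convex domain in $\R^3$.
\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{C-N} P.~Courtier, M.~Naughton, \emph{A pole problem in the reduced Gaussian grid}, Quart. J. Roy. Meteor. Soc. \textbf{120} (1994), 1389--1407.

\bibitem{Curtiss60} J.~H.~Curtiss, \emph{Interpolation with harmonic and complex polynomials to boundary values}, J. Math. Mech. \textbf{9} (1960), 167--192.

\bibitem{Curtiss62} J.~H.~Curtiss, \emph{Solution of the Dirichlet problem by interpolating harmonic polynomials}, Bull. Amer. Math. Soc. \textbf{68} (1962), 333--337.

\bibitem{E-T} P.~Erd\H{o}s, P.~Tur\'an, \emph{On interpolation. I. Quadrature- and mean-convergence in the Lagrange-interpolation}, Ann. of Math. (2) \textbf{38} (1937), 142--155.

\bibitem{Ferrers} N.~M.~Ferrers, \emph{On the potentials of ellipsoids, ellipsoidal shells, elliptic laminae and elliptic rings of variable densities}, Quart. J. Pure Appl. Math. \textbf{14} (1877), 1--22.

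\bibitem{H-S} M.~Hortal, A.~J.~Simmons, \emph{Use of reduced Gaussian grids in spectral models}, Mon. Wea. Rev. \textbf{119} (1991), 1057--1074.

\bibitem{Lundin} M.~Lundin, \emph{The extremal PSH for the complement of convex, symmetric subsets of $\R^N$}, Michigan Math. J. \textbf{32} (1985), 197--201.

\bibitem{Marzo} J.~Marzo, \emph{Marcinkiewicz-Zygmund inequalities and interpolation by spherical harmonics}, J. Funct. Anal. \textbf{250} (2007), 559--587.

\bibitem{M-O} J.~Marzo, J.~Ortega-Cerd\`a, \emph{Equidistribution of Fekete points on the sphere}, Constr. Approx. \textbf{32} (2010), 513--521.

\bibitem{Schneider} R.~Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Sloan} I.~H.~Sloan, \emph{Polynomial interpolation and hyperinterpolation over general regions}, J. Approx. Theory \textbf{83} (1995), 238--254.

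\bibitem{S-B} A.~H.~Stroud, D.~L.~Barrow, \emph{Gauss formulas for the Dirichlet problem}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1230--1232.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, fourth edition, American Mathematical Society, Providence, RI, 1975.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial differential equations II. Qualitative studies of linear equations}, second edition, Springer, New York, 2011.

\bibitem{Tchakaloff} V.~Tchakaloff, \emph{Formules de cubatures m\'ecaniques \`a coefficients non n\'egatifs}, Bull. Sci. Math. (2) \textbf{81} (1957), 123--134.

\bibitem{Walsh29} J.~L.~Walsh, \emph{The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions}, Bull. Amer. Math. Soc. \textbf{35} (1929), 499--544.

\bibitem{Walsh32} J.~L.~Walsh, \emph{On interpolation to harmonic functions by harmonic polynomials}, Proc. Nat. Acad. Sci. U.S.A. \textbf{18} (1932), 514--517.

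\bibitem{Walsh60} J.~L.~Walsh, \emph{Solution of the Dirichlet problem for the ellipse by interpolating harmonic polynomials}, J. Math. Mech. \textbf{9} (1960), 193--196.

\bibitem{W-S} R.~S.~Womersley, I.~H.~Sloan, \emph{How good can polynomial interpolation on the sphere be?}, Adv. Comput. Math. \textbf{14} (2001), 195--226.

\bibitem{Xu} Y.~Xu, \emph{Polynomial interpolation on the unit sphere}, SIAM J. Numer. Anal. \textbf{41} (2003), 751--766.

\end{thebibliography}
\end{document}
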